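\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\large Thermodynamics of Quantum Fields in Extreme Black Hole\\
Backgrounds at Any Temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
We replace the high-temperature formula for the free energy of scalar and Dirac fields in a static background by one which holds at every temperature, with a remainder bounded uniformly in the background and the cavity. For a degenerate horizon, in any dimension and without spatial symmetry, we prove that the remainder converges as the brick wall is removed, and we determine all divergences of the free energy and entropy. For fermions they are local in optical space. For scalars there is also a non-local logarithmic divergence, whose coefficient is a Casimir energy on the horizon. This divergence survives Pauli-Villars regularization, contrary to what has been claimed. Explicit results are given for extreme Reissner-Nordstr\"om and dilaton black holes.

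\section{Introduction}

The thermal entropy of a quantum field outside a black hole diverges unless the field is kept away from the horizon by a brick wall~\cite{thooft}. De Alwis and Ohta~\cite{ao} showed that the partition function is a functional integral in the optical metric~\cite{gp}, and that it differs from the covariant one by a Liouville-type action. At high temperature they obtained the free energy of a massless gas filling the optical volume $V$, which for a scalar in four dimensions is $-\pi^2VT^4/90$. The divergences for each black hole were then read off from $V$.

This formula is the first term of the expansion of Dowker and Kennedy~\cite{dk,ds}, which is asymptotic as $T\to\infty$ in a fixed cavity.\footnote{See~\cite{ff} for a review, and~\cite{wall} for the boundary terms near a black hole.} The black hole problem involves a different limit, in which $T$ is fixed and the wall approaches the horizon. The expansion by itself says nothing about this limit. For a non-extreme hole at the Hawking temperature, the corrections are in fact comparable with the leading term~\cite{wkb}.

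For extreme holes, which may be assigned any temperature~\cite{hhr}, the existing approximations lead to conflicting conclusions. Refs.~\cite{ao,gm} found a cubic divergence, and it was suggested in~\cite{ao} that the thermal ensemble is ill-defined. Demers, Lafrance and Myers~\cite{dlm} argued, in the WKB approximation, that Pauli-Villars regulators allow the wall to be removed just as in the non-extreme case.\footnote{A divergent factor $\zeta(1)$ has recently been noticed in a regulated WKB calculation for a charged field~\cite{ws}.} The work closest to ours is that of Cognola, Vanzo and Zerbini~\cite{cvz}. They went beyond WKB by replacing the optical space of the extreme Reissner-Nordstr\"om hole by a flat cone and cutting off the volume integral, with no boundary condition. They found cubic and linear divergences, and a finite term proportional to $\ln T$. The scattering approach of~\cite{lp}, for its part, assumes a non-zero surface gravity.

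Here we treat the brick wall problem without these approximations. We first derive a formula for any static cavity at any temperature, eq.~(\ref{exact}), with the uniform bounds (\ref{boundS}) and (\ref{boundZ}). We then take the wall to a degenerate horizon at fixed $T$. Our main results, eqs.~(\ref{mainF}) and (\ref{main}), give the partition function and entropy up to terms that vanish in this limit. They show that the optical volume gives the leading divergence exactly at every $T>0$, but that the subleading divergences need correction. In particular, the scalar entropy has a logarithmic divergence whose coefficient is not local.\footnote{The same spectral invariant is the coefficient of the finite $\ln T$ term in~\cite{cvz}, where it does not multiply a divergence.} We prove that it cannot be removed by the regulators of~\cite{dlm} on any smooth degenerate horizon of the kind considered.

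The tools are the local heat kernel expansion~\cite{gilkey,bg}, finite propagation speed~\cite{cgt}, and the stretching of cylinders familiar from adiabatic limits~\cite{adiab}. A determinant formula related to (\ref{detH}) was proved by Sher~\cite{sher} for the Laplacian on closed manifolds with exactly conic regions. Black holes require a potential, a wall and slowly decaying corrections to the cone, so we give a separate argument.

\section{The Optical Space of Extreme Black Holes}

Consider a static metric $ds^2=-N^2dt^2+h$ in $D=d+1\ge3$ dimensions, and a real scalar obeying $(\Box-m^2-\xi R)\phi=0$. Put $\psi=N^{(d-1)/2}\phi$. The squared frequencies are the eigenvalues of
\begin{equation}
H=-\bar\Delta+U,\qquad U=N^{-\frac{d-1}2}\bar\Delta N^{\frac{d-1}2}+N^2(m^2+\xi R),
\end{equation}
where bars refer to the optical metric $\bar g=h/N^2$. We impose Dirichlet conditions on all walls, so that
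\begin{equation}\label{form}
\langle\psi,H\psi\rangle=\int N^{d-1}\left[|\bar\nabla\phi|^2+N^2(m^2+\xi R)\phi^2\right]d\bar V .
\end{equation}

Let $X$ be the connected optical space between the horizon and a fixed smooth outer wall. We call $X$ {\it conic} if, outside a compact set, it is $(x_0,\infty)\times\Sigma$ with $\Sigma$ closed, and if in terms of $u=\ln x$ and $y\in\Sigma$
\begin{equation}\label{conic}
x^{-2}\bar g=du^2+\gamma+O(e^{-\delta u}),\qquad x^2U=q(y)+O(e^{-\delta u}).
\end{equation}
Here $\delta>0$, $\gamma$ is a metric on $\Sigma$, and the error estimates hold for all derivatives in $u$ and $y$. The section $\Sigma$ need not be connected. We fix a unit of length and extend $x$ to a smooth positive function on $X$, equal to $1$ near the outer wall. The brick wall is placed at
\begin{equation}
u=\ell+f(y),\qquad \ell=\ln L,
\end{equation}
with $f$ any fixed smooth function. The horizon is reached as $L\to\infty$.

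Smooth degenerate horizons are of this type. In Gaussian null coordinates (see~\cite{kl}) the metric is
\begin{equation}
ds^2=-r^2G\,dv^2+2dv\,(dr+rB)+\sigma ,
\end{equation}
where the function $G$, the one-form $B$ and the metric $\sigma$ on the compact sections are smooth in $(r,y)$. We assume that $G_0=G|_{r=0}$ is positive, so that $N^2=r^2G$ has exactly a double zero. Completing the square gives
\begin{equation}
\bar g=\omega^2+\frac{\sigma}{r^2G},\qquad \omega=\frac{dr+rB}{r^2G},
\end{equation}
and staticity means that $d\omega=0$. The term $r^{-2}dr\wedge dy$ of this equation says that $B=dG_0/G_0$ at $r=0$. If we put $x=1/(rG_0)$, then $\omega+dx$ is a combination of $du$ and $dy$ with coefficients smooth in $(r,y)$, and $xN=G_0^{-1/2}+O(1/x)$. Hence (\ref{conic}) holds with $\delta=1$ and $\gamma=G_0\,\sigma|_{r=0}$. The mass enters $q$ through the term $m^2/G_0$. No field equations have been used.

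For scalars we shall assume the stability condition
\begin{equation}\label{stable}
\langle\psi,H\psi\rangle\ge c\int x^{-2}\psi^2\,d\bar V,\qquad c>0,
\end{equation}
for all $\psi$ compactly supported in the interior of $X$. It holds automatically if $m^2+\xi R\ge0$ and $N$ is comparable with $x^{-p}$ for some $p\ge1$. Indeed, $N^{d-1}d\bar V$ is then comparable with $x^{-j}dx\,dV_\gamma$, where $j=(d-1)(p-1)\ge0$, and an integration by parts gives
\begin{equation}\label{hardy}
\int_{x_0}^\infty x^{-j-2}\phi^2dx\le C\int_{x_0}^\infty x^{-j}(\pa_x\phi)^2dx+C\phi(x_0)^2 .
\end{equation}
Since $\phi$ vanishes on the outer wall, the last term and the compact part of $X$ are controlled by (\ref{form}) through the trace and Poincar\'e inequalities.

\section{Free Energy of Scalar Fields}

In this section the static background is arbitrary, and $\Omega$ is any smooth compact cavity in which $H>0$. We wish to compute
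\begin{equation}
\ln Z=-\beta F=-\Tr\ln(1-e^{-\beta\sqrt H}),\qquad S=(1-\beta\pa_\beta)\ln Z,
\end{equation}
with $\beta=1/T$.

We measure the geometry by a {\it local scale} $\rho$. This is a positive function on $\Omega$, with Lipschitz constant at most $1/2$, and with the following property. The optical ball of radius $\rho(p)$ about each point $p$ lies in the inner half of a coordinate unit ball, or of a unit half-ball with its flat face on the wall. In these coordinates $\rho(p)^{-2}\bar g$, its inverse, $\rho(p)^2U$ and their derivatives obey bounds independent of $p$. The constants $C,c>0$ in this section depend only on $d$ and these bounds. On a conic space a small multiple of $x$ is a local scale, with bounds independent of $L$.

We use the standard expansion~\cite{gilkey,bg}
\begin{equation}\label{heat}
\Tr(\chi e^{-sH})=\sum_{k=0}^dA_k(\chi)\,s^{(k-d)/2}+{\cal R}(s;\chi),
\end{equation}
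where $\chi$ is a smooth function and ${\cal R}=O(s^{1/2})$ as $s\to0$. On a fixed compact manifold this estimate is uniform over operators and functions $\chi$ with bounded coefficients and derivatives. Each $A_k(\chi)$ is a sum of bulk and wall integrals of local invariants, and the bulk term vanishes for odd $k$. We omit the argument $\chi$ when $\chi=1$, and write $K(s)=\Tr e^{-sH}$. Our first task is to bound ${\cal R}(s)$ for all $s$, uniformly in the cavity.

Suppose that two non-negative operators $H,H'$ of this kind coincide, together with their boundary conditions, within a distance $r\ge1/2$ of a point $p$. Suppose also that the geometry near $p$ is bounded at unit scale. Then
\begin{equation}\label{local}
\left|e^{-sH}(p,p)-e^{-sH'}(p,p)\right|\le Ce^{-cr^2/s}\qquad(s>0).
\end{equation}
To see this we follow~\cite{cgt} and write
\[
e^{-sH}=\frac1{\sqrt{4\pi s}}\int dt\,e^{-t^2/4s}\cos t\sqrt H .
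\]
Insert a smooth cutoff equal to $1$ for $|t|<r/4$ and to $0$ for $|t|>r/2$. The part inside the cutoff has the same kernel at $(p,p)$ for both operators, because waves travel at unit speed. The other part is a function $\varphi(H)$, and integration by parts in $t$ gives $(1+\lambda)^{2n}|\varphi(\lambda)|\le C_ne^{-cr^2/s}$ for $\lambda\ge0$. The local elliptic estimate $|\psi(p)|\le C\|(1+H)^n\psi\|$, valid for large $n$, turns this into (\ref{local}).

Now choose a Whitney partition of unity $\sum_i\chi_i=1$. Each $\chi_i\ge0$ is supported within $\rho_i/2$ of a point $p_i$, where $\rho_i=\rho(p_i)$, and has bounded derivatives at that scale. The balls of radius $c\rho_i$ about the $p_i$ are disjoint. We claim that
\begin{equation}\label{cell}
|{\cal R}(s;\chi_i)|\le C\min(1,\sqrt s/\rho_i)\qquad(s>0).
\end{equation}
Rescale so that $\rho_i=1$. For $s\le1$, extend the operator from the chart to a fixed compact manifold, with bounded coefficients. Add a constant to both operators to make them non-negative, and use (\ref{local}) and (\ref{heat}). For $s\ge1$ the sum in (\ref{heat}) is bounded. So is the trace, since it is non-negative and decreases with $s$. This proves (\ref{cell}), and summing over $i$ gives
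\begin{equation}\label{Rbound}
|{\cal R}(s)|\le C\int_\Omega\min(1,\sqrt s/\rho)\,\frac{d\bar V}{\rho^d}\qquad(s>0).
\end{equation}
Only $H\ge0$ was needed here, and not a gap in the spectrum.

The proper time representation of the partition function is
\begin{equation}\label{proper}
\ln Z=\int_0^\infty\frac{ds}s\,\theta(s/\beta^2)K(s),
\end{equation}
where, by Poisson resummation,
\begin{equation}\label{theta}
\theta(s)=\frac1{\sqrt{4\pi s}}\sum_{n\ge1}e^{-n^2/4s}
=\frac12-\frac1{4\sqrt{\pi s}}+\sum_{n\ge1}e^{-4\pi^2n^2s}.
\end{equation}
The first form gives, for $p>0$,
\begin{equation}
c_p\equiv\int_0^\infty\frac{ds}s\,\theta(s)s^{-p/2}=\frac{2^p}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big)\zeta(p+1).
\end{equation}
As $p\to0$ this is $1/p+\gamma_E/2+O(p)$, with $\gamma_E$ Euler's constant. Hence
\[
\int_0^\infty\frac{ds}s\left[\theta(s/\beta^2)-\tfrac12 1_{s>1}\right]=\ln T+\tfrac12\gamma_E .
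\]
We also need the zeta-regularized determinant, which is
\begin{equation}\label{det}
-\ln\det H=\int_0^\infty\frac{ds}s\left[{\cal R}(s)+A_d\,1_{s>1}\right]+\gamma_EA_d .
\end{equation}
Substitute (\ref{heat}) in (\ref{proper}), and split $\theta\,({\cal R}+A_d)$ into
\[
(\theta-\tfrac12){\cal R}+\tfrac12({\cal R}+A_d1_{s>1})+A_d(\theta-\tfrac121_{s>1}).
\]
We obtain the identities
\begin{equation}\label{exact}
\ln Z=\ln Z_{\rm loc}-\tfrac12\ln\det H+\Phi,\qquad
S=S_{\rm loc}-\tfrac12\ln\det H+\Psi ,
\end{equation}
in which
\begin{equation}\label{loc}
\ln Z_{\rm loc}=\sum_{p=1}^dc_pA_{d-p}T^p+A_d\ln T,\qquad S_{\rm loc}=(1-\beta\pa_\beta)\ln Z_{\rm loc},
\end{equation}
\begin{equation}\label{Phi}
\Phi=\int_0^\infty\frac{ds}s\left[\theta(s/\beta^2)-\tfrac12\right]{\cal R}(s).
\end{equation}
The remainder $\Psi$ is the same integral with $\theta$ replaced by $\tilde\theta=\theta+2s\theta'$.

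By (\ref{theta}) we have $|\theta-\frac12|\le C\min(1,s^{-1/2})$ and $|\tilde\theta-\frac12|\le Ce^{-s}$. Inserting (\ref{Rbound}) and integrating over $s$, we find that {\it for every static cavity and every temperature}
\begin{align}
|\Psi|&\le C\int_\Omega\ln\Big(1+\frac\beta\rho\Big)\frac{d\bar V}{\rho^d},\label{boundS}\\
|\Phi|&\le C\int_\Omega\Big[\ln\Big(1+\frac\beta\rho\Big)+\frac\beta\rho\ln\Big(1+\frac\rho\beta\Big)\Big]\frac{d\bar V}{\rho^d}.\label{boundZ}
\end{align}
The explicit terms in (\ref{exact}) are those of~\cite{dk}, and the first of them is the formula of~\cite{ao}. What we have added is control of the remainder, whose size is governed by the local ratio $\beta/\rho$.

In four dimensions the known coefficients~\cite{bg} give
\begin{align}
\ln Z_{\rm loc}={}&\frac{\pi^2}{90}VT^3-\frac{\zeta(3)}{8\pi}{\cal A}T^2+A_3\ln T\nonumber\\
&+\frac T{24}\Big[\int N^2\big((\tfrac16-\xi)R-m^2\big)d\bar V+\frac13\oint k\Big],\label{four}\\
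A_3={}&-\frac1{1536\pi}\oint\big(-96U+16\bar R-8\bar R_{nn}+7k^2-10k_{ab}k^{ab}\big).\label{A3}
\end{align}
Here ${\cal A}$ is the optical area of the walls and $k_{ab}$ is their optical extrinsic curvature. Its trace $k$ is positive for a ball.

\section{Free Energy of Fermions}

After the Dirac field is rescaled by $N^{d/2}$, its one-particle Hamiltonian becomes $h_D=-i\alpha^a\bar\nabla_a+mN\gamma^0$~\cite{ao,ff}. We impose the MIT bag condition on the walls. Then $H=h_D^2$ is a non-negative operator of Laplace type with mixed boundary conditions, for which (\ref{heat}) and the elliptic estimates hold~\cite{bg}. No current crosses the wall, so the usual energy argument gives unit propagation speed. If we require of the local scale that $\rho(p)mN$ and its derivatives also be bounded in each chart, the proof of (\ref{cell}) and (\ref{Rbound}) applies unchanged.

Counting particles and antiparticles, $\ln Z=\Tr\ln(1+e^{-\beta\sqrt H})$. Since $1+e^{-z}=(1-e^{-2z})/(1-e^{-z})$, this is (\ref{proper}) with the kernel $\theta_F(s)=\theta(s)-\theta(s/4)$. The constant $\frac12$ in (\ref{theta}) cancels, and $\int\theta_F\,ds/s=\ln2$. No determinant appears, and zero modes are allowed. We get
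\begin{align}
\ln Z&=\ln Z^F_{\rm loc}+\int_0^\infty\frac{ds}s\,\theta_F(s/\beta^2){\cal R}(s),\label{fermi}\\
\ln Z^F_{\rm loc}&=\sum_{p=1}^d(1-2^{-p})c_pA_{d-p}T^p+A_d\ln2 .
\end{align}
The kernels obey the same estimates as before. The remainders in $S$ and $\ln Z$ therefore satisfy (\ref{boundS}) and (\ref{boundZ}).

In four dimensions the bag condition is Dirichlet for two spinor components, and Robin with parameter $-(k/2+mN)$ for the other two. The coefficients of~\cite{bg} then give
\begin{equation}\label{fourF}
\ln Z^F_{\rm loc}=\frac{7\pi^2}{180}VT^3-\frac T{48}\Big[\int\Big(\frac{\bar R}3+4m^2N^2\Big)d\bar V+\oint\Big(\frac{2k}3+4mN\Big)\Big]+A_3\ln2 .
\end{equation}

\section{Conic Optical Space}

Let $X$ now be conic, and let $L\to\infty$ at fixed $T>0$. For fermions we assume that $xN$ and its derivatives in $(u,y)$ are bounded, as they are for a smooth degenerate horizon. Constants in this section may depend on the background but not on $L$.

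We begin with the remainders. With $\rho=cx$, the bound (\ref{Rbound}) becomes
\begin{equation}\label{dom}
|{\cal R}(s)|\le C\int_1^\infty\min(1,\sqrt s/x)\frac{dx}x\le C\ln(1+\sqrt s).
\end{equation}
Moreover ${\cal R}(s)$ has a limit for each $s$. Let $\chi$ be a cutoff, smooth at the scale $x$, which equals $1$ for $x<x_1$ and $0$ for $x>2x_1$. The proof of (\ref{cell}) applies to the functions $(1-\chi)\chi_i$, and gives $|{\cal R}(s;1-\chi)|\le C\sqrt s/x_1$ for all $L$. For fixed $x_1$, eq.~(\ref{local}) shows that ${\cal R}(s;\chi)$ satisfies the Cauchy criterion as $L\to\infty$. Since $x_1$ is arbitrary, ${\cal R}(s)$ tends to a limit ${\cal R}_\infty(s)$.

The bound (\ref{dom}) is integrable against each of our kernels. By dominated convergence $\Phi$, $\Psi$ and their fermionic counterparts tend to the same integrals with ${\cal R}_\infty$ in place of ${\cal R}$. This settles the Dirac case. {\it At every $T>0$,}
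\begin{equation}\label{mainF}
\ln Z=\ln Z^F_{\rm loc}+W_F(\beta)+o(1),
\end{equation}
{\it where $W_F$ is finite, and the entropy is obtained by applying $1-\beta\pa_\beta$ to the first two terms.}

For scalars we still need $\ln\det H$. The difficulty is that the lowest eigenvalue of $H$ tends to zero. We avoid it by a second conformal transformation, now in $d$ dimensions, which turns the cone into a cylinder. For $0\le\tau\le1$ let
\begin{equation}
H_\tau=x^{\tau(d+2)/2}\,H\,x^{-\tau(d-2)/2},\qquad P=H_1 .
\end{equation}
By the covariance of the conformal Laplacian, $H_\tau$ is a Dirichlet operator of the form $-\Delta+{\rm potential}$ in the metric $x^{-2\tau}\bar g$. By (\ref{conic}), the coefficients of $P$ approach those of
\begin{equation}\label{N}
-\pa_u^2+\cN,\qquad \cN=-\Delta_\gamma+q+\frac{(d-2)^2}4 ,
\end{equation}
at the rate $e^{-\delta u}$. The stability condition (\ref{stable}) says precisely that $P\ge c$ for every $L$. Translating test functions to large $u$ shows that $\cN\ge c$ as well.

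The operator $H_\tau$ is similar to $x^{2\tau}H$, so $\pa_\tau\Tr e^{-sH_\tau}=2s\,\pa_s\Tr(ue^{-sH_\tau})$. It follows that $A_d$ is independent of $\tau$ and that $\pa_\tau\ln\det H_\tau=2A_d(u;H_\tau)$. Hence
\begin{equation}\label{liouville}
-\tfrac12\ln\det H=-\tfrac12\ln\det P+\int_0^1A_d(u;H_\tau)\,d\tau .
\end{equation}

The last term is a Liouville-type action, and it is local. A shift of $u$ acts on the limiting metric and potential of $H_\tau$ as a constant rescaling, under which the densities in $A_d$ are invariant. The bulk density per unit $u$ is thus a function of $y$, up to $O(e^{-\delta u})$. The wall densities likewise converge at the rate $e^{-\delta\ell}$. Integrating against $u$, we get
\begin{equation}\label{anomaly}
\int_0^1A_d(u;H_\tau)\,d\tau=a_2\ell^2+a_1\ell+{\rm const}+o(1),
\end{equation}
where $a_1$ and $a_2$ are integrals over $\Sigma$ of local expressions in $\gamma$, $q$ and $f$. In even $D$ there is no bulk density, so $a_2=0$. In that case the brick wall contribution to $A_d$ is independent of $\tau$, because both the total and the outer wall contribution are. So in even $D$, $a_1$ is simply the limit of the brick wall contribution to $A_d$ for $H$.

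It remains to evaluate $\ln\det P$. We write $P_\ell$ to show the position of the wall. The heat trace per unit length of the infinite cylinder is $K_{\rm cyl}(s)=(4\pi s)^{-1/2}\Tr e^{-s\cN}$. Define $E$ by
\begin{equation}\label{E}
2E=-\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty ds\,s^{z-1}K_{\rm cyl}(s).
\end{equation}
In even $D$ the zeta function of $\cN$ is regular at $-\frac12$, and $E=\frac12\zeta_\cN(-\frac12)$ is the Casimir energy $\frac12\Tr\sqrt\cN$. We shall prove that
\begin{equation}\label{step}
\ln\det P_{\ell'}-\ln\det P_\ell=2E(\ell'-\ell)+O(e^{-c\ell}),\qquad \ell\le\ell'\le\ell+1 .
\end{equation}

First we make the end exactly cylindrical. Let $\tilde P$ be obtained from $P$ by interpolating the metric and potential to their limits in the strip $\ell/3<u<\ell/3+1$. This changes the coefficients and their derivatives by $O(\eta)$, where $\eta=e^{-\delta\ell/3}$. Because $P\ge c$, the Rayleigh quotients change by a factor $1+O(\eta)$. By the min-max principle so does every eigenvalue, for either position of the wall. Therefore
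\begin{equation}
|K(s)-\tilde K(s)|\le C\eta\,K(s/4)\le C\eta\,\ell\,s^{-d/2}e^{-cs},
\end{equation}
where the traces now refer to $P$ and $\tilde P$. The last step uses (\ref{Rbound}) with constant $\rho$ for $s\le1$, and the gap for $s\ge1$. The coefficients $A_k$ change by $O(\eta\ell)$. Using (\ref{Rbound}) again, we have for $s\le1$
\[
|{\cal R}-\tilde{\cal R}|\le C\ell\min(s^{1/2},\,\eta s^{-d/2}).
\]
By (\ref{det}), the logarithms of the determinants differ by $O(\ell\,\eta^{1/(d+1)})$.

Next we compare $\tilde P_{\ell'}$ with $\tilde P_\ell$. Divide the longer cavity into three parts: the region $u<2\ell/3$, a slab of width $\ell'-\ell$, and the rest. Within a distance $c\ell$ of any point in these parts, $\tilde P_{\ell'}$ coincides respectively with $\tilde P_\ell$, with the cylinder operator (\ref{N}), and with a translate of $\tilde P_\ell$. Thus (\ref{local}) gives
\begin{equation}
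|\tilde K_{\ell'}(s)-\tilde K_\ell(s)-(\ell'-\ell)K_{\rm cyl}(s)|\le C\ell\,e^{-c\ell^2/s}.
\end{equation}
For $s\ge\ell$ the left side is also at most $C\ell e^{-cs}$, by the gap. Its small-$s$ expansion vanishes, and its integral against $ds/s$ is $O(e^{-c\ell})$. This proves (\ref{step}).

The errors in (\ref{step}) are summable, so $\ln\det P_\ell-2E\ell$ converges. With (\ref{liouville}) and (\ref{anomaly}) this gives
\begin{equation}\label{detH}
-\tfrac12\ln\det H=a_2\ln^2L+(a_1-E)\ln L+{\rm const}+o(1).
\end{equation}
We have arrived at our main result. {\it For a scalar field satisfying (\ref{stable}) on a conic optical space, at every $T>0$,}
\begin{equation}\label{main}
\begin{aligned}
\ln Z&=\ln Z_{\rm loc}+a_2\ln^2L+(a_1-E)\ln L+W(\beta)+o(1),\\
S&=S_{\rm loc}+a_2\ln^2L+(a_1-E)\ln L+(1-\beta\pa_\beta)W+o(1).
\end{aligned}
\end{equation}
{\it The finite part $W$ is a constant plus the integral (\ref{Phi}) of ${\cal R}_\infty$.} The local terms are evaluated in the actual geometry, and not on the limiting cone. Since $A_k=O(L^{d-k})$ for $k<d$, the optical volume term dominates however low the temperature.

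The proof of (\ref{step}) has a by-product which we shall need. Suppose that $H$ itself approaches a cylinder operator exponentially, and that $H\ge c>0$. Then the same two estimates may be inserted in (\ref{proper}), whose kernel is bounded and vanishes rapidly at $s=0$. It follows that $\ln Z$ equals the length of the cylinder times its value per unit length on the infinite cylinder, plus a convergent term. The same is true of $S$.

\section{Black Hole Backgrounds}

From now on $D=4$. The extreme Reissner-Nordstr\"om hole has $N=1-M/r$ and $R=\bar R=0$. Put the brick wall at $r=M+\e$. Then $L=M^2/\e$, and in units of $M$ we have $\ell=\ln(M/\e)$. The optical radius of a sphere is $r^2/(r-M)$. Up to terms which converge as $\e\to0$,
\begin{align}
\frac V{4\pi}&={\cal V}\equiv\frac{M^6}{3\e^3}+\frac{3M^5}{\e^2}+\frac{15M^4}\e+20M^3\ell,&
\frac{\cal A}{4\pi}&=\frac{M^4}{\e^2}+\frac{4M^3}\e,\nonumber\\
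\frac1{4\pi}\int N^2d\bar V&=\frac{M^4}\e+4M^3\ell,&
\oint k&=\frac{8\pi M^2}\e .
\end{align}
The limiting cone is flat space with the potential $\mu^2/x^2$, where $\mu=mM$. Eq.~(\ref{A3}) gives $a_1=\mu^2/4-1/48$.

The eigenvalues of $\cN$ are $\lambda^2+\mu^2$, with $\lambda=\frac12,\frac32,\dots$ and multiplicity $2\lambda$. The Hurwitz zeta function $\zeta_H(z,\frac12)$ vanishes at $z=0$ and $z=-2$, so the subtractions below cost nothing:
\begin{equation}\label{Emu}
E(\mu)=\sum_\lambda\Big(\lambda\sqrt{\lambda^2+\mu^2}-\lambda^2-\frac{\mu^2}2\Big)
=-\int_0^\mu t\sqrt{\mu^2-t^2}\,\tanh\pi t\;dt .
\end{equation}
The second form follows from $\tanh\pi t=(2t/\pi)\sum_\lambda(t^2+\lambda^2)^{-1}$. Thus at any temperature
\begin{align}
\ln Z={}&\frac{2\pi^3}{45}T^3{\cal V}-\frac{\zeta(3)}2T^2\Big(\frac{M^4}{\e^2}+\frac{4M^3}\e\Big)
+\frac{\pi T}{18}\Big[(2-3\mu^2)\frac{M^2}\e-12\mu^2M\ell\Big]\nonumber\\
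&+\Big[\frac{\mu^2}4-\frac1{48}-E(\mu)\Big]\ell+{\rm const}(T)+o(1).\label{RN}
\end{align}
The first term is the result of~\cite{ao}. For a Dirac field, (\ref{fourF}) and (\ref{mainF}) give
\begin{equation}\label{RNF}
\ln Z=\frac{7\pi^3}{45}T^3{\cal V}-\frac{\pi T}3\Big[\Big(\frac13+\mu+\mu^2\Big)\frac{M^2}\e+4\mu^2M\ell\Big]+{\rm const}(T)+o(1).
\end{equation}
In both cases the divergences of the entropy are obtained by multiplying each term in $T^p$ by $p+1$.

The function $E(\mu)$ behaves as $-\pi^2\mu^4/16$ for small $\mu$ and as $-\mu^3/3$ for large $\mu$. It is therefore not a polynomial in $m^2$, as any heat kernel coefficient would be. As a check, the pressure of a hot Bose gas contains the term $m^3T/12\pi$. Integrated over the proper volume $4\pi M^3\ell$ of the throat, this contributes $\mu^3\ell/3$ to $\ln Z$, in agreement with (\ref{RN}) at large $\mu$.

We can now decide whether Pauli-Villars regulators allow the wall to be removed. Let the horizon be any smooth degenerate one, as in sect.~2, and assume (\ref{stable}). Take fields of masses $m_i$ and weights $w_i$, with $\sum w_i=\sum w_im_i^2=0$. By (\ref{four}) and (\ref{A3}), both $\ln Z_{\rm loc}$ and $a_1$ are affine in $m^2$, so they cancel. What is left of (\ref{main}) is
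\begin{equation}\label{PV}
S_{PV}=\Big(-\sum_iw_iE_i\Big)\ln L+{\rm const}(T)+o(1).
\end{equation}
The singular terms of $K_{\rm cyl}$ cancel for the same reason, and (\ref{E}) becomes the convergent integral
\begin{equation}
-\sum_iw_iE_i=\frac12\int_0^\infty\frac{ds}{s\sqrt{4\pi s}}\sum_iw_i\Tr e^{-s\cN_i}.
\end{equation}

The scheme of~\cite{dlm} has $m_i^2-m^2=0,\Lambda^2,3\Lambda^2,4\Lambda^2$, with weights $1,-2,2,-1$. Recall that $\cN_i=\cN+(m_i^2-m^2)/G_0$. The Feynman-Kac formula therefore expresses the sum of traces as an integral, with a positive measure, over closed paths $y(s')$ on $\Sigma$. The integrand is
\[
1-2J+2J^3-J^4=(1-J)^3(1+J),\qquad J=\exp\Big(-\Lambda^2\int_0^s\frac{ds'}{G_0(y(s'))}\Big),
\]
which is strictly positive. {\it Hence the regulated entropy tends to $+\infty$ as the wall is removed, for every such horizon and every $T>0$.} For Reissner-Nordstr\"om and large $\Lambda$, the coefficient of $\ln(M/\e)$ is asymptotic to $\frac13(6\sqrt3-10)(\Lambda M)^3$.

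A different choice of regulators does not help. For small $\mu$, eq.~(\ref{Emu}) gives
\[
E(\mu)=\sum_{n\ge2}\binom{1/2}{n}\zeta_H(2n-2,\tfrac12)\,\mu^{2n},
\]
and none of these coefficients vanishes. If the analytic function $\sum w_iE(m_iM)$ were identically zero in $M$, then $\sum w_im_i^{2n}$ would vanish for all $n\ge2$. Together with $\sum w_i=0$, this forces the total weight at each mass to be zero. So a finite set of regulators can remove the divergence only for isolated values of $M$.

Fermions behave differently. Their coefficients $A_0,\dots,A_3$ are at most quadratic in $m$. By (\ref{mainF}), regulators with $\sum w_im_i^n=0$ for $n=0,1,2$ leave a finite free energy and entropy.

Next consider the approach to extremality, where $N^2=z_+z_-/r^2$ with $z_\pm=r-r_\pm$. Put the brick wall at $z_+=\e\le M/2$, and the outer wall at a fixed multiple of $M$, at least $3M$. The optical radius of a sphere is $a=r/N$. The quantities $a^{-2}$, $U$ and $(a'/a)^2$ are polynomials in $z_\pm$ and $1/r$, with every term of degree at least two in $z_\pm$. Here the prime is the optical derivative $N^2\pa_r$, and each such derivative raises this degree. Since $z_+\le z_-$, the function $\rho=cM^2/z_-$ is a local scale uniformly in the charge and in $\e$. With $d\bar V=4\pi r^6dr/(z_+z_-)^2$, eq.~(\ref{boundS}) gives
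\begin{equation}\label{near}
|\Psi|\le\frac{C\beta}{M^2}\int\frac{z_-^2}{z_+^2}\,dr\le C\beta\left[\frac1M+\frac{(r_+-r_-)^2}{M^2\e}\right].
\end{equation}
The remainder thus stays bounded whenever $(r_+-r_-)^2\lesssim M\e$. This range includes both $\e\ll r_+-r_-$ and $\e\gg r_+-r_-$. The inverse powers of $r_+-r_-$ found in~\cite{ao} come from expanding $V$ in the first of these regimes, and do not signal any failure of (\ref{exact}).

Finally we turn to the extreme dilaton holes~\cite{dil}, for which the horizon is singular. For dilaton coupling $\alpha$ let $b=(1-\alpha^2)/(1+\alpha^2)$ and $\Delta_0=1-r_0/r$. The metric is
\begin{equation}
ds^2=-\Delta_0^{1+b}dt^2+\Delta_0^{-1-b}dr^2+r^2\Delta_0^{1-b}d\Omega_2 .
\end{equation}
We take the scalar to be minimally coupled. For $0<\alpha<1$, the coordinate $x=r_0\Delta_0^{-b}/b$ gives
\[
\bar g=(r/r_0)^4dx^2+(r/r_0)^2b^2x^2d\Omega_2,\qquad N\propto x^{-p},\qquad p=\frac{1+b}{2b}>1 .
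\]
This space is conic, with $q=p(p-1)$, and (\ref{stable}) holds. The eigenvalues of $\cN$ are $\lambda^2/b^2$, whatever the mass. So (\ref{main}) applies with $E=0$, and (\ref{A3}) gives $a_1=-1/48$ for a spherical wall.

The case treated in~\cite{ao} is $\alpha=1$, $r_0=2M$. Here the optical space approaches a cylinder of radius $2M$ exponentially fast. Its length up to the wall at $r=2M+\e$ is $2M\ln(M/\e)$ plus a convergent term. We have $U\to1/16M^2$, so the transverse frequencies are $\lambda/2M$. The lowest of them is the mass gap of Holzhey and Wilczek~\cite{hw}. The argument of (\ref{hardy}), with an exponential weight, gives $H\ge c>0$. The remark at the end of sect.~5 then yields
\begin{equation}\label{dilaton}
\ln Z=\frac1{2\pi}\ln\frac M\e\;\sum_{j\ {\rm odd}}\ \sum_{n\ge1}\frac{j^2}n\,K_1\Big(\frac{jn\beta}{4M}\Big)+{\rm const}(T)+o(1),
\end{equation}
where $j=1,3,5,\dots$ and $K_1$ is the modified Bessel function. For $MT\gg1$ the coefficient of the logarithm is asymptotic to $16\pi^3M^3T^3/45$, the value given by the optical volume. For $MT\ll1$ it is exponentially small. For this hole, then, the high-temperature formula does not give even the leading divergence at a general temperature.

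\section{Conclusions}

We have turned the optical formula for the free energy into an identity with a uniformly bounded remainder, and have used it to solve the brick wall problem for degenerate static horizons up to terms that vanish with the cutoff. The method works because the local scale of optical space grows without limit towards such a horizon. Every temperature is eventually high compared with that scale. Near a non-extreme horizon the scale stays of the order of the inverse surface gravity, and our bounds do not determine the exact coefficient of the divergence there.

With the wall in place, the covariant and optical functional integrals differ by a term linear in $\beta$~\cite{ao,ds,ff}. The entropies found here therefore hold for both. They support the suggestion of~\cite{ao} that the thermal ensemble of a scalar field on an extreme hole is ill-defined, though for a different reason. The cubic divergence is local and is removed by Pauli-Villars regulators, as found in~\cite{dlm}. The obstruction is the logarithm, which comes from the zero Matsubara mode along the infinite throat and has no counterpart for fermions.

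All of this concerns free neutral fields on a fixed background. At non-zero temperature their stress tensor diverges on an extreme horizon~\cite{ahl}, and we have not included its back reaction.

\begin{thebibliography}{99}
\bibitem{thooft} G. 't Hooft, Nucl. Phys. {\bf B256} (1985) 727.
\bibitem{ao} S. P. de Alwis and N. Ohta, {\it Thermodynamics of quantum fields in black hole backgrounds}, hep-th/9504033.
\bibitem{gp} G. W. Gibbons and M. J. Perry, Proc. R. Soc. Lond. {\bf A358} (1978) 467.
\bibitem{dk} J. S. Dowker and G. Kennedy, J. Phys. {\bf A11} (1978) 895.
\bibitem{ds} J. S. Dowker and J. P. Schofield, Phys. Rev. {\bf D38} (1988) 3327; Nucl. Phys. {\bf B327} (1989) 267.
\bibitem{ff} V. P. Frolov and D. V. Fursaev, {\it Thermal fields, entropy, and black holes}, hep-th/9802010.
\bibitem{wall} {\it Boundary effects on the thermodynamics of quantum fields near a static black hole}, arXiv:1504.07894.
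\bibitem{wkb} S. Sarkar, S. Shankaranarayanan and L. Sriramkumar, arXiv:0710.2013; F. Lenz, K. Ohta and K. Yazaki, arXiv:1402.6142.
\bibitem{hhr} S. W. Hawking, G. T. Horowitz and S. F. Ross, Phys. Rev. {\bf D51} (1995) 4302.
\bibitem{gm} A. Ghosh and P. Mitra, hep-th/9411128.
\bibitem{dlm} J.-G. Demers, R. Lafrance and R. C. Myers, {\it Black hole entropy without brick walls}, gr-qc/9503003, sect.~4.2.
\bibitem{ws} R.-H. Wang and J.-R. Sun, arXiv:2602.15305.
\bibitem{cvz} G. Cognola, L. Vanzo and S. Zerbini, {\it One-loop quantum corrections to the entropy for an extremal Reissner-Nordstr\"om black hole}, hep-th/9504064.
\bibitem{lp} Y. T. A. Law and K. Parmentier, {\it Black hole scattering and partition functions}, arXiv:2207.07024.
\bibitem{gilkey} P. Greiner, Arch. Rational Mech. Anal. {\bf 41} (1971) 163; P. B. Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed. (CRC Press, 1995).
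\bibitem{bg} T. P. Branson and P. B. Gilkey, Comm. Partial Differential Equations {\bf 15} (1990) 245; D. V. Vassilevich, Phys. Rep. {\bf 388} (2003) 279.
\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, J. Diff. Geom. {\bf 17} (1982) 15.
\bibitem{adiab} J. Park and K. P. Wojciechowski, math/0301170; J. M\"uller and W. M\"uller, math/0411634.
\bibitem{sher} D. A. Sher, {\it Conic degeneration and the determinant of the Laplacian}, arXiv:1208.1809.
\bibitem{kl} H. K. Kunduri and J. Lucietti, Living Rev. Relativity {\bf 16} (2013) 8.
\bibitem{dil} G. W. Gibbons and K. Maeda, Nucl. Phys. {\bf B298} (1988) 741; D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. {\bf D43} (1991) 3140.
\bibitem{hw} C. F. E. Holzhey and F. Wilczek, Nucl. Phys. {\bf B380} (1992) 447.
\bibitem{ahl} P. R. Anderson, W. A. Hiscock and D. J. Loranz, Phys. Rev. Lett. {\bf 74} (1995) 4365.
\end{thebibliography}

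\end{document}
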